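\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oF}{\overline{\mathbb{F}}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\oZ}{\overline{\mathbb{Z}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\ssp}{\mathrm{sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Vh}{\mathcal{V}}
\newcommand{\Yh}{\mathcal{Y}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\emm}{\mathfrak{m}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\eX}{\mathfrak{X}}
\newcommand{\ogamma}{\overline{\gamma}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{rem}{\par\medskip\noindent{\bf Remark}\ }{\par\medskip}
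\newenvironment{proof}{\par\noindent{\bf Proof}\ }{\mbox{}\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Representations attached to vector bundles on $p$-adic curves, a short proof of Deninger's comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The comparison theorem}
\label{sec:1}

In \cite{DW05} Deninger and Werner attached representations of the fundamental group to certain vector bundles on $p$-adic curves. Deninger \cite{D} later computed the reductions of these representations in terms of Nori's fundamental group scheme. In this note we give a short proof of his result.

We write $\eo$ for the valuation ring of $\C_p$, $\emm$ for its maximal ideal and $k=\eo/\emm=\oF_p$. Fix the following:

\smallskip
\noindent
i) A smooth connected projective curve $X$ over $\oQ_p$ and a point $x\in X(\C_p)$,\\
ii) A proper, flat and finitely presented $\oZ_p$-scheme $\eX$ with generic fibre $X$,\\
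iii) A vector bundle $\Eh$ of rank $n$ on $\eX_{\eo}=\eX\otimes\eo$.

\smallskip
A $\C_p$-valued point $y$ of a proper $\oZ_p$-scheme extends uniquely to an $\eo$-valued point $y_{\eo}$, whose reduction modulo $\emm$ is called $y_k$. Let $\Eh_k^{\red}$ be the restriction of $\Eh$ to the reduced special fibre $\eX_k^{\red}$. One says that $\Eh$ has {\it strongly semistable reduction of degree zero} if $\Eh_k^{\red}$ pulls back to a semistable bundle of degree zero along every $k$-morphism from a smooth connected projective curve to $\eX_k^{\red}$. For such bundles \cite{DW05} defines a continuous representation
\[
\rho_{\Eh,x_{\eo}}:\pi_1(X,x)\longrightarrow\GL(\Eh_{x_{\eo}})\;.
\]
The definition is recalled in section \ref{sec:3}.

Next let $S$ be a reduced connected proper $k$-scheme and $s\in S(k)$. A bundle $H$ on $S$ is called {\it essentially finite} if it becomes trivial on some torsor over $S$ under a finite $k$-group scheme. In that case Nori's group scheme $\pi(S,s)$ of \cite{N} acts on the fibre $H_s$. Since $\pi(S,s)(k)=\pi_1(S,s)$, this gives a representation
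\[
\lambda_{H,s}:\pi_1(S,s)\longrightarrow\GL(H_s)\;.
\]

\begin{theorem}[Deninger]
\label{t1}
Assume that $\Eh$ has strongly semistable reduction of degree zero. Then $\Eh_k^{\red}$ is essentially finite, and with $\lambda=\lambda_{\Eh_k^{\red},x_k}$ the diagram
\[
\xymatrix@C=5em{
\pi_1(X,x)\ar[r]^{\rho_{\Eh,x_{\eo}}\otimes k}\ar[d]_{\ssp} & \GL(\Eh_{x_k})\ar@{=}[d]\\
\pi_1(\eX_k^{\red},x_k)\ar[r]^{\lambda} & \GL(\Eh_{x_k})
}
\]
commutes. Here $\ssp$ is the specialization map $\pi_1(X,x)\to\pi_1(\eX,x)=\pi_1(\eX_k^{\red},x_k)$.
\end{theorem}

The representation $\rho_{\Eh,x_{\eo}}\otimes k$ is defined by means of a covering $\Zh\to\eX$ and a trivialization $\tau$ of $\Eh$ on the special fibre of $\Zh$. The proof in \cite{D} replaces this covering by a new one, whose reduction factors through a power of Frobenius and an \'etale covering of a semistable curve. That construction takes two applications of the semistable reduction theorem, Lipman's desingularization, Lichtenbaum's projectivity theorem and a lift of Frobenius on projective space. Essential finiteness is proved there separately, following Subramanian \cite{S}, from the finiteness of the set of semistable bundles of given rank and degree over a finite field and a study of Tannakian monodromy groups. A version of the theorem in higher dimensions is stated in \cite{DW20} Theorem 8.7, with the details omitted.

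We need none of these steps, because we keep the covering which defines $\rho_{\Eh,x_{\eo}}$. We show that $\tau$ satisfies an equation which descends to $\eX_k^{\red}$ and whose solutions form a torsor under a finite group scheme. The existence of this torsor is the first assertion of the theorem. The second follows because $\tau$ is one of the solutions. From \cite{DW05} we take only the construction of $\rho_{\Eh,x_{\eo}}$, and no result of \cite{D} is used.

\section{Frames and finite torsors over $\oF_p$}
\label{sec:2}

In this section we construct the torsor and express $\lambda_{H,s}$ through it. The letters $q$ and $r$ denote powers of $p$. The first lemma is a form of the well known fact that a finite universal homeomorphism is a factor of a power of Frobenius, cf.\ \cite{Ko} \S\,6. We include the usual conductor argument.

\begin{lemma}
\label{t2}
Let $A$ be a reduced finitely generated $k$-algebra and let $T\to\spec A$ be proper and surjective, so that $A\subset\Gamma(T,\Oh)$. If $b\in\Gamma(T,\Oh)$ is constant on each fibre of $T(k)\to(\spec A)(k)$, then $b^r\in A$ for all large $r$.
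\end{lemma}

\begin{proof}
The $A$-modules $A[b^r]/A$ are finitely generated by properness, and their annihilators increase with $r$. Replacing $b$ by some $b^r$, we may assume that all these annihilators are equal to one ideal $I\subset A$. It is also an ideal of $B=A[b]$, and we must show that $I=A$.

The map $T\to\spec B$ is proper and dominant, hence surjective. So the assumption on $b$ says that $\spec B\to\spec A$ is injective on $k$-points. Its diagonal is therefore surjective, i.e.\ it is radicial. Suppose that $I\neq A$ and localize at a prime of $A$ minimal over $I$. Now $B$ is local, its residue field is purely inseparable over that of $A$, and $B/I$ is Artinian. Hence $b^r-a$ is nilpotent modulo $I$ for some $r$ and some $a\in A$. For a large power $r'$ of $p$ we get $b^{rr'}\in a^{r'}+I\subset A$. Thus $A[b^{rr'}]/A$ vanishes at a prime containing its annihilator, a contradiction.
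\end{proof}

Let $H$ be a vector bundle of rank $n$ on a $k$-scheme $S$. A {\it frame} of $H$ over an $S$-scheme $T$ is an isomorphism $e:\Oh_T^n\to H_T$. Frames are the points of the frame bundle of $H$, on which $\GL_n$ acts from the right. We mark pullback along the absolute $q$-Frobenius by an exponent $(q)$. On matrices this raises every entry to the $q$-th power. If $e$ is a frame of $H$ over $T$, then $e^{(q)}$ is a frame of $H^{(q)}$ over $T$, and $(eg)^{(q)}=e^{(q)}g^{(q)}$ for $g\in\GL_n(T)$.

\begin{prop}
\label{t3}
Let $f:T\to S$ be a surjective morphism of proper $k$-schemes with $S$ reduced. Let $H$ be a vector bundle of rank $n$ on $S$ with a frame $\tau$ over $T$. Then there are a finite subgroup scheme $G\subset\GL_n$ and a $G$-torsor $P\to S$ inside the frame bundle of $H$ such that $\tau\in P(T)$.
\end{prop}

\begin{proof}
The morphism
\[
T\times_ST\longrightarrow\GL_n\;,\qquad(t,t')\longmapsto\tau(t)^{-1}\circ\tau(t')
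\]
goes from a proper to an affine $k$-scheme, so it takes only finitely many values on $k$-points. As $k=\oF_p$, they all lie in $\GL_n(\F_q)$ for some $q>1$. Put
\[
\psi=\tau\circ(\tau^{(q)})^{-1}:f^*H^{(q)}\longrightarrow f^*H\;.
\]
If $t,t'\in T(k)$ lie in the same fibre of $f$, then $\tau(t')=\tau(t)c$ with $c^{(q)}=c$, and hence $\psi(t')=\psi(t)$. Cover $S$ by finitely many affine open sets on which $H$ is free, and apply Lemma \ref{t2} to the matrix entries of $\psi$. For large $r$ we obtain $\psi^{(r)}=f^*\alpha$ with a homomorphism $\alpha:H^{(qr)}\to H^{(r)}$. Here the local pieces of $\alpha$ glue because $\Oh_S\to f_*\Oh_T$ is injective. Since $f$ is surjective, $\alpha$ is an isomorphism.

Define closed subschemes of the frame bundle and of $\GL_n$ by
\begin{equation}
\label{eq:1}
P=\{e\mid\alpha\circ e^{(qr)}=e^{(r)}\}\qquad\mbox{and}\qquad G=\{g\mid g^{(qr)}=g^{(r)}\}\;.
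\end{equation}
Then $G$ is a subgroup scheme, and it is finite because each matrix entry satisfies the monic equation $g_{ij}^{qr}=g_{ij}^r$. For a point $e$ of $P$ with values in any $S$-scheme, $eg$ lies in $P$ if and only if $g$ lies in $G$. This means that $P\times G\cong P\times_SP$. By the choice of $\alpha$ we have $\tau\in P(T)$, and in particular $P\to S$ is surjective.

It remains to see that $P\to S$ is flat. Over an open set where $H$ is free, $\alpha$ is a map to $\GL_n$, and $P$ is the pullback along this map of
\[
L:\GL_n\longrightarrow\GL_n\;,\qquad g\longmapsto g^{(r)}(g^{(qr)})^{-1}\;.
\]
The non-empty fibres of $L$ over $k$-points are cosets of $G$. So $L$ is a quasi-finite morphism between smooth varieties of the same dimension, and such a morphism is flat, \cite{M} Theorem 23.1.
\end{proof}

\begin{rem}
Equation \eqref{eq:1} is an inseparable variant of the Lang equation used in \cite{Ka} 4.1 and \cite{LS} Satz 1.4. For the link between Frobenius pullbacks and essential finiteness see also \cite{B} Corollary 3.2 and \cite{TZ} \S\,1. Bundles trivialized by a proper surjection are known to be essentially finite on smooth and on normal projective varieties, by \cite{BdS} and \cite{AM}. On reduced connected projective schemes over $\oF_p$ this follows from the boundedness results in \cite{DW20} \S\,2. In \cite{W} descent on perfect schemes is used to extend results of that section to proper schemes, and Lemma \ref{t2} is an elementary case of such descent. What matters for us, apart from the short proof, is the extra property $\tau\in P(T)$.
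\end{rem}

Now let $S$ be reduced, connected and proper, and let $s\in S(k)$. We recall the basic properties of $\pi(S,s)$, see \cite{N}. A torsor $P\to S$ under a finite group scheme $G$, together with a point $e\in P(k)$ over $s$, corresponds to a homomorphism $u:\pi(S,s)\to G$, functorially in $G$. For a representation $V$ of $G$, the point $e$ identifies the fibre of $P\times^GV$ at $s$ with $V$, and $\pi(S,s)$ acts on this fibre through $u$. The identification $\pi(S,s)(k)=\pi_1(S,s)$ is such that for \'etale $G$ the monodromy action is given by $\gamma e=e\,u(\gamma)$.

For arbitrary finite $G$, the quotient $Y=P/G^0$ is a torsor under the constant group $G/G^0=G(k)$, hence a finite \'etale covering of $S$. The map $P(k)\to Y(k)$ is bijective, since over each point of $S(k)$ it is a map of $G(k)$-torsors. We identify these two sets. Then $\pi_1(S,s)$ acts on the points of $P(k)$ over $s$, and by functoriality we again have $\gamma e=e\,u(\gamma)$. If $G\subset\GL_n$ and $P$ lies in the frame bundle of $H$, then $H=P\times^Gk^n$ and $\lambda_{H,s}(\gamma)=e\circ u(\gamma)\circ e^{-1}$. In other words,
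\begin{equation}
\label{eq:2}
\lambda_{H,s}(\gamma)=(\gamma e)\circ e^{-1}\qquad\mbox{for every frame $e\in P(k)=Y(k)$ over $s$.}
\end{equation}

\section{Proof of theorem \ref{t1}}
\label{sec:3}

Set $S=\eX_k^{\red}$ and $H=\Eh_k^{\red}$. We begin by recalling how the maps $\ssp$ and $\rho_{\Eh,x_{\eo}}$ in the theorem are defined. The first rests on Grothendieck's theorem:

\smallskip
\noindent
$(*)$ {\it For a proper finitely presented $\oZ_p$-scheme $\Vh$, restriction is an equivalence from the finite \'etale coverings of $\Vh$ to those of $\Vh_k^{\red}$.}

\smallskip
\noindent
See \cite{SGA1} X 2.1 and IX 1.7, applied over the rings of integers of the finite extensions of $\mathbb{Q}_p$, whose union is $\oZ_p$. For a finite \'etale covering $\Yh\to\eX$, reduction is a bijection from the points $y\in\Yh(\C_p)$ over $x$ to the $k$-points over $x_k$, and $\ssp$ is determined by the rule
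\begin{equation}
\label{eq:3}
(\ogamma y)_k=\ssp(\ogamma)\,y_k\qquad\mbox{for }\ogamma\in\pi_1(X,x)\;.
\end{equation}

As for $\rho_{\Eh,x_{\eo}}$, we only need it modulo $p$. Let the index $1$ denote reduction modulo $p$. The definition in \cite{DW05} section 3 uses an open subscheme $U\subset X$ with $x\in U(\C_p)$ and a proper finitely presented morphism $\varphi:\Zh\to\eX$, provided by Corollary 3 and Theorems 16 and 17 of that paper, such that:

\smallskip
\noindent
{\bf a} The map $W=\varphi^{-1}(U)\to U$ is finite, \'etale and surjective.\\
{\bf b} We have $\Gamma(\Zh_1,\Oh)=\eo/p$, and the bundle $\varphi_1^*\Eh_1$ is trivial.

\smallskip
\noindent
Choose $z\in W(\C_p)$ over $x$. Any $\ogamma\in\pi_1(X,x)$ is the image of some $\gamma\in\pi_1(U,x)$, and by definition $\rho_{\Eh,x_{\eo}}(\ogamma)$ modulo $p$ is the automorphism of $\Eh_{x_1}$ which sends the value at $z_1$ of a global section of $\varphi_1^*\Eh_1$ to its value at $(\gamma z)_1$. Choose a frame of $\Eh_1$ over $\Zh_1$, and let $\tau$ be its restriction to $T=\Zh_k^{\red}$. Reducing modulo $\emm$ we get
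\begin{equation}
\label{eq:4}
\rho_{\Eh,x_{\eo}}(\ogamma)\otimes k=\tau((\gamma z)_k)\circ\tau(z_k)^{-1}\;.
\end{equation}

We can now prove the theorem. The image of $\varphi$ is closed and contains $U$, which is dense in $\eX$ by flatness. Hence the induced map $T\to S$ is surjective. By {\bf b} the scheme $T$ is connected, and so is $S$. Proposition \ref{t3} gives a torsor $P\to S$ under a finite group scheme $G$ which lies in the frame bundle of $H$ and satisfies $\tau\in P(T)$. The tautological frame trivializes $H$ on $P$. Thus $H$ is essentially finite.

By $(*)$ for $\eX$, the covering $Y=P/G^0$ of $S$ extends to a finite \'etale covering $\Yh\to\eX$. The $S$-morphism $T\xrightarrow{\tau}P\to Y$ is a section over $T$ of the finite \'etale covering $\Zh\times_{\eX}\Yh\to\Zh$. By $(*)$ for $\Zh$ it extends to a section over $\Zh$, that is, to an $\eX$-morphism
\[
h:\Zh\longrightarrow\Yh\;.
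\]
Over $U$ this is a morphism of finite \'etale coverings, so $h(\gamma z)=\ogamma\,h(z)$. Reducing this equation and using \eqref{eq:3}, we find
\[
\tau((\gamma z)_k)=\ssp(\ogamma)\,\tau(z_k)\qquad\mbox{in }Y(k)=P(k)\;.
\]
With $e=\tau(z_k)$, formulas \eqref{eq:4} and \eqref{eq:2} therefore give
\[
\rho_{\Eh,x_{\eo}}(\ogamma)\otimes k=(\ssp(\ogamma)\,e)\circ e^{-1}=\lambda(\ssp(\ogamma))\;.
\]
This proves theorem \ref{t1}.\hspace*{\fill}$\Box$

\begin{rem}
The argument applies to every choice of $U,\varphi,\tau,z$ and $\gamma$. It therefore also shows that the right hand side of \eqref{eq:4} depends only on $\ogamma$ and is multiplicative in $\ogamma$. Once a covering with {\bf a} and {\bf b} is given, it uses neither that $X$ has dimension one nor that $\eX_k$ is projective.
\end{rem}

\begin{example}
\em The equality $k=\oF_p$ entered the proof of Proposition \ref{t3} only through the choice of $q$, and it cannot be dropped. Let $k'$ be a larger algebraically closed field and let $c\in k'$ be transcendental over $\F_p$. Let $S$ be the nodal curve obtained from $T=\mathbb{P}^1_{k'}$ by identifying $0$ and $\infty$. Gluing the fibres of $\Oh_T$ at these points by means of $c$ gives a line bundle $H$ on $S$ with a frame $\tau$ over $T$ such that $\tau(\infty)=\tau(0)c$. If $\tau$ were a point of a $G$-torsor of frames, then $G(k')$ would contain the element $c$ of infinite order. So $G$ could not be finite.
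\end{example}

\end{document}
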